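\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\KL}{\operatorname{KL}}

\begin{document}

\title[Exact dimensionality beyond finite entropy]{Random iterated function systems with overlaps: exact dimensionality beyond finite entropy and conformality}
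\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove exact dimensionality, with a Ledrappier--Young formula, for random $C^{1+\gamma}$ iterated function systems with negative Lyapunov exponents and arbitrary overlaps. The maps need not be conformal, the alphabet may be uncountable, and the entropy may be infinite. In particular, under logarithmic moment conditions, an ergodic stationary measure of random diffeomorphisms with negative exponents is exact dimensional for every driving measure, discrete or not. Two constructions mark the limits of the theorem. For general ergodic measures the finite entropy hypothesis cannot simply be deleted, even for countably many similarities of ratio $1/2$. Moreover, a modulus of continuity for the derivatives guarantees exact dimensionality for all finite contracting systems if and only if it is H\"older.
\end{abstract}

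\maketitle

\section{Introduction}

A Borel probability measure $\nu$ on $\R^q$ is \textit{exact dimensional}, of dimension $d$, when
\begin{equation}\label{exact}
\lim_{r\to0}\frac{\log\nu(B(y,r))}{\log r}=d\qquad\text{for $\nu$-a.e. }y.
\end{equation}
Its Hausdorff and packing dimensions are then both equal to $d$.

For hyperbolic measures of diffeomorphisms, \eqref{exact} comes from the work of Young \cite{Yo}, Ledrappier and Young \cite{LY}, and Barreira, Pesin and Schmeling \cite{BPS}. For iterated function systems (IFS) with \textit{overlaps}, Feng and Hu \cite{FH} settled the finite conformal case. Mihailescu and Urba\'nski \cite[Theorem 3.13]{MU} extended this to random countable systems of conformal contractions, provided that the first letter has finite conditional entropy. Feng \cite{Fe} treated finite affine systems. For Furstenberg measures see Hochman and Solomyak \cite{HS}, Rapaport \cite{Ra}, and Ledrappier and Lessa \cite{LL}.

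Two recent papers are closest to this one. Brown and Rodriguez Hertz \cite{BRH} proved exact dimensionality for finite contracting systems of $C^{1+\gamma}$ diffeomorphisms, and for stationary measures with negative exponents whose driving measure is \textit{discrete and of finite entropy}. They also treat fibered systems under a finite entropy condition. Mukherjee \cite{Mu} allows any driving measure on $C^1$ diffeomorphisms, but needs all the exponents to be \textit{equal}. Both papers leave open the case of a non-discrete driving measure with several exponents; discreteness is also assumed for general flag spaces in \cite{LL}. The regularity needed for exact dimensionality of finite contracting systems is a further question raised in \cite{BRH}. We answer both questions.

\medskip

The \textbf{main results} are as follows. Theorem \ref{main} concerns random IFS over an arbitrary alphabet, with negative Lyapunov exponents and a finite Furstenberg entropy. The latter is automatic when the logarithmic Lipschitz constants of the inverse maps are integrable. The law of the limit point, conditioned on the past letters, is then \textit{always} exact dimensional, and its dimension is given by a Ledrappier--Young formula. The projected measures of \cite{MU} are exact dimensional, with the same dimension, as soon as a letter shares a \textit{finite amount of information with its past}. This covers finite entropy, all independent sequences, and all Markov measures on countable alphabets. Thus the exact dimensionality theorem of \cite{MU} is a special case. Corollary \ref{walk} removes discreteness and finite entropy from the theorem of \cite{BRH} on contracting stationary measures.

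One would like to have no hypothesis at all on the ergodic measure. Theorem \ref{entex} shows that this is \textit{false}. Its example consists of similarities of ratio $1/2$, has zero Kolmogorov--Sinai entropy, and misses the hypothesis of \cite{MU} by an arbitrarily small margin. Theorem \ref{regex} shows that \textit{H\"older continuity of the derivative is exactly the critical regularity}. In class $C^1$, exact dimensionality fails already for Bernoulli measures on a strongly separated planar system of two maps.

\medskip

The proof does not count cylinders and uses no density theorem along foliations. We reveal the letters one at a time and measure how much each says about the small cube containing the limit point. This quantity makes sense when the entropy of a letter is infinite. We compare it with stationary quantities through likelihood ratios, a device taken from the proofs of the Shannon--McMillan--Breiman theorem by Barron \cite{Ba} and by Algoet and Cover \cite{AC}. Our condition on the past is the one used by Barron. The division of time according to the Lyapunov exponents goes back to \cite{LY}, and the use of mutual information for non-discrete laws follows \cite{LL,Mu}. We do not treat measures with some positive exponents; for finitely supported driving measures see Brown and Lee \cite{BL}.

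\section{Information functions for random IFS with arbitrary alphabet.}

All logarithms are to base $2$. Let $\Lambda$ and $E$ be standard Borel spaces, and let $\theta$ be a Borel automorphism of $\Lambda$. Let $X\subset\R^q$ be closed and let $W$ be its open $r_0$-neighbourhood, for some $r_0>0$.

\begin{defin}
A \textit{random IFS} is a family of $C^1$ maps $\varphi_e^\lambda:W\to\R^q$, for $e\in E$ and $\lambda\in\Lambda$, such that $\varphi_e^\lambda(X)\subset X$ and $(\lambda,e)\mapsto\varphi_e^\lambda(y)$ is Borel for each $y$. A \textit{stationary orbit} consists of an invertible ergodic transformation $T$ of a standard probability space $(\Omega,\PP)$ and random variables $\lambda,e,x$, with values in $\Lambda,E,X$, such that
$$
\lambda\circ T=\theta\circ\lambda,\qquad x=\varphi_e^\lambda(x\circ T).
$$
\end{defin}

Write $e_k=e\circ T^k$, $x_k=x\circ T^k$, $f_k=\varphi_{e_k}^{\theta^k\lambda}$ and $f_j^k=f_j\circ\dots\circ f_{k-1}$. Thus $x_j=f_j^k(x_k)$ for $j\le k$. Put
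$$
\cF_k=\sigma(\lambda,\ e_j:j<k),\qquad \cE_k=\sigma(\lambda,\ e_j:0\le j<k).
$$
We denote by $\nu_\lambda$ the conditional law of $x_0$ given $\lambda$, and by $\nu^-$ its conditional law given $\cF_0$.

In the setting of \cite{MU}, $X$ is compact, the maps are uniform contractions, and $\mu$ is an ergodic $\theta\times\sigma$-invariant probability on $\Lambda\times E^\N$. We take for $\PP$ its natural extension to $\Lambda\times E^\Z$, and for $x$ the coding map $\pi_\lambda(e_0e_1\dots)=\lim_n f_0^n(y)$. Then $\nu_\lambda$ is the projection $\mu_\lambda\circ\pi_\lambda^{-1}$ of the fiber measure $\mu_\lambda$.

\medskip

We recall some information theory; see \cite{Pi,Gr}. All $\sigma$-algebras are countably generated modulo null sets, and a random variable is identified with the $\sigma$-algebra it generates. For a countably valued $Z$ let
$$
J(Z\mid\cA)=-\sum_z\mathbf 1_{\{Z=z\}}\log\PP(Z=z\mid\cA),\qquad H(Z\mid\cA)=\EE J(Z\mid\cA).
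$$
Let $\PP_U^\cA$ be the conditional law of a random variable $U$ given $\cA$, and let $\KL$ denote relative entropy. The \textit{mutual information} and its \textit{density} are
$$
I(U;\cB\mid\cA)=\EE\KL\big(\PP_U^{\cA\vee\cB}\,\big\|\,\PP_U^\cA\big),\qquad
\imath(U;\cB\mid\cA)=\log\frac{d\PP_U^{\cA\vee\cB}}{d\PP_U^\cA}(U).
$$
The density is defined whenever the absolute continuity holds a.s. This is so if $I<\infty$, or if $\cB$ is generated by a countably valued variable. It is measurable for $\cA\vee\cB\vee U$, has integrable negative part, and has mean $I$. We use the following standard facts.
\begin{itemize}
\item[(I1)] $I(U;\cB\vee\cC\mid\cA)=I(U;\cB\mid\cA)+I(U;\cC\mid\cA\vee\cB)$. The same identity holds for $\imath$ when the terms on the right are defined, in particular when the left side is finite.
\item[(I2)] If $\cB_n\uparrow\cB$, then $I(U;\cB_n\mid\cA)\uparrow I(U;\cB\mid\cA)$.
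\item[(I3)] If $Z$ is countably valued, $\imath(U;Z\mid\cA)=J(Z\mid\cA)-J(Z\mid\cA\vee U)$.
\item[(I4)] $\EE\big[2^{-\imath(U;\cB\mid\cA)}\mid\cA\vee\cB\big]\le1$.
\end{itemize}

\begin{lem}\label{small}
Suppose that for each $n$ we are given at most $n^{O(1)}$ instances of the situations below. Then a.s. the stated inequalities hold, with an error $o(n)$ that is uniform over the instances.
\begin{itemize}
\item[(a)] If $\PP_Z^\cA$ is a.s. carried by at most $N$ points, then $J(Z\mid\cA)\le\log N+o(n)$.
\item[(b)] If $\cA\subset\cB$, then $J(Z\mid\cB)\le J(Z\mid\cA)+o(n)$.
\item[(c)] If $\cA_k\subset\cB_k$ and $\cB_k\vee e_k\subset\cB_{k+1}$ for $k$ in a finite interval, and the densities are defined, then $\sum_k\imath(e_k;\cB_k\mid\cA_k)\ge-o(n)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $G$ be, respectively, $J(Z\mid\cA)-\log N$, $J(Z\mid\cB)-J(Z\mid\cA)$, or $-\sum_k\imath(e_k;\cB_k\mid\cA_k)$. Then $\EE2^G\le1$. In (a) and (b) this follows by summing over the values of $Z$. In (c) the $k$-th term is $\cB_{k+1}$-measurable, and we apply (I4) repeatedly, starting from the last term. Hence $\PP(G>C\log n)\le n^{-C}$, and the Borel--Cantelli lemma applies for large $C$.
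\end{proof}

We can now list the \textbf{standing assumptions}. Let $A_l=Df_{-l}(x_{1-l})$ for $l\ge1$.
\begin{itemize}
\item[(A1)] One of the following holds.
\begin{itemize}
\item[(a)] For some $\gamma\in(0,1]$, the function $\log^+\|Df_0\|_{C^\gamma(W)}$ is integrable.
\item[(b)] The derivatives are scalar multiples of orthogonal matrices, $\log^+\|A_1\|$ is integrable, and for each $\eps>0$ there is $r>0$ such that
$$
2^{-\eps}\|D\varphi(y)\||y-z|\le|\varphi(y)-\varphi(z)|\le2^{\eps}\|D\varphi(y)\||y-z|
$$
for all maps $\varphi$ of the system and all $y,z\in X$ with $|y-z|<r$.
\end{itemize}
\item[(A2)] All Lyapunov exponents of the products $A_l\cdots A_1$ are negative; the value $-\infty$ is allowed.
\item[(A3)] The \textit{Furstenberg entropy} $\kappa:=I(e_0;x_0\mid\cF_0)$ is finite.
\end{itemize}
Condition (A1b) is the form in which conformality and bounded distortion are used in \cite{MU}. We write the distinct finite exponents as $-\chi_i$, where
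$$
0<\chi_1<\dots<\chi_s<\chi_{s+1}:=\infty,\qquad s\ge0.
$$
To pass from $\nu^-$ to $\nu_\lambda$ we shall need one more condition. Put
$$
I_M=I(e_0;\cF_0\mid\lambda,e_{-M},\dots,e_{-1}),\qquad I_0=I(e_0;\cF_0\mid\lambda).
$$
\begin{itemize}
\item[(M)] Either $I_0<\infty$, or $E$ is countable and $I_M<\infty$ for some $M$.
\end{itemize}
This holds if the letters are independent of $\lambda$ and form an i.i.d. sequence, or a Markov chain of finite order on a countable alphabet. If $E$ is countable and $H(e_0\mid\lambda)<\infty$, which is the hypothesis of \cite{MU}, then both (M) and (A3) hold, because $I_0$ and $\kappa$ are at most $H(e_0\mid\lambda)$.

\medskip

For $t\ge0$ let $\cD_t$ be the partition of $\R^q$ into dyadic cubes of side $2^{-\lfloor t\rfloor}$. Let $\cD_t(y)$ be the cube containing $y$, and $\partial\cD_t$ the union of the boundaries of the cubes. If the origin of the grid is uniformly distributed in $[0,1)^q$, a given point lies within $2^{-(1+\delta)n}$ of $\partial\cD_n$ with probability at most $2q2^{-\delta n}$. Hence, for Lebesgue-almost every choice of origin,
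$$
\sum_n\PP\big(\dist(x_0,\partial\cD_n)\le2^{-(1+\delta)n}\big)<\infty\qquad\text{for all }\delta>0.
$$
We fix such an origin. By stationarity and the Borel--Cantelli lemma, if $0<\chi<\beta$ then a.s.
\begin{equation}\label{grid}
2^{\beta l}\dist(x_{-l},\partial\cD_{\chi l})\to\infty\qquad\text{as }l\to\infty.
\end{equation}
Also, for every $\delta>0$, a.s. for all large $n$,
\begin{equation}\label{balls}
B(x_0,2^{-(1+\delta)n})\subset\cD_n(x_0)\subset B(x_0,2\sqrt q\,2^{-n}).
\end{equation}
Throughout, $Z_n=\cD_n(x_0)$.

\begin{defin}
For $\chi>0$ and $k\in\Z$ let $\cG_k^\chi=\sigma\big(\cD_{\chi l}(x_{k-l}):l\ge0\big)$. The \textit{projectional information at rate $\chi$} is
$$
h(\chi)=\inf_{M\ge0}I(e_0;\cG^\chi_{-M}\mid\cF_0).
$$
\end{defin}

Since dyadic partitions are nested, $\cG_k^\chi$ increases with $k$ and with $\chi$. Also $\cG_k^\chi\subset\cF_k\vee x_k$. So $h$ is nondecreasing and $0\le h\le\kappa$.

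The next bound is of the same type as that of Crauel \cite{Cr} for diffeomorphisms.

\begin{prop}\label{lip}
Suppose that $|y-z|\le L|f_0(y)-f_0(z)|$ on $X$, for a random variable $L\ge1$ with $\EE\log L<\infty$. Then \textup{(A3)} holds, and $h(\chi)=\kappa$ for $\chi>\EE\log L$.
\end{prop}

\begin{proof}
Put $u=J(Z_n\mid\cF_0)$ and $w=J(Z_n\circ T\mid\cF_1\vee Z_n)$. Given $f_0$ and $Z_n$, the point $x_1$ lies in one of at most $(L\sqrt q+2)^q$ cubes of $\cD_n$, where we take the least admissible $L$. Thus $\EE w\le C:=q\,\EE\log(L\sqrt q+2)$. Since $u\circ T\le J(Z_n\mid\cF_1)+w$, (I3) gives
$$
\imath(e_0;Z_n\mid\cF_0)\le u-u\circ T+w.
$$
Sum along an orbit and use $u\ge0$. The ergodic theorem gives $I(e_0;Z_n\mid\cF_0)\le C$, so $\kappa\le C$ by (I2).

The maps $f_j$, $j<0$, and the cube $\cD_{\chi l}(x_{-M-l})$ locate $x_0$ in a set of diameter at most $\sqrt q\,2^{1-\chi l}\prod_{j=1}^{M+l}L\circ T^{-j}$. This tends to $0$ as $l\to\infty$ if $\chi>\EE\log L$. In that case $\cF_0\vee\cG^\chi_{-M}=\cF_0\vee x_0$ for every $M$.
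\end{proof}

\section{Pointwise dimension of the projected measures.}

In this section we assume (A1)--(A3). Only the first lemma uses smoothness. For $y\in X$ put $v_l=v_l(y)=f_{-l}^0(y)-x_{-l}$.

\begin{lem}\label{geom}
\textup{(i)} Let $0<\chi<\chi_1$. Almost surely there is an integer $N$ such that $|v_0|<2^{-N}$ implies $|v_l|\le2^{N-\chi l}|v_0|$ for all $l\ge0$.

\textup{(ii)} Let $1\le i\le s$ and $\chi_i<\rho<\beta<\chi_{i+1}$. There is a constant $\delta>0$ such that a.s. there is an integer $N$ with the following property. For all $y\in X$ and $m\ge0$, if $|v_0|<2^{-N}$ and $|v_m|<2^{-\rho m}$, then
$$
|v_l|\le2^N(2^{-\beta l}+2^{-\delta m})\qquad\text{for }0\le l\le m.
$$
\end{lem}

\begin{proof}
Below $C$ denotes finite quantities which may depend on the point of $\Omega$, but not on $y,j,l,m$.

Assume first (A1b). Then $\frac1l\log(\|A_1\|\cdots\|A_l\|)\to-\chi_1$. Induction on $l$ gives, for small $\eps$ and then small $|v_0|$,
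$$
2^{-\eps l}\|A_1\|\cdots\|A_l\||v_0|\le|v_l|\le2^{\eps l}\|A_1\|\cdots\|A_l\||v_0|.
$$
This proves (i). In (ii) we have $i=1$, and the lower bound gives $|v_0|\le C2^{-\delta m}$ with $\delta=(\rho-\chi_1)/2$. We conclude by (i).

Assume now (A1a). We use the Lyapunov--Perron argument. Integrability of the H\"older norms gives, for any $\eps>0$ and as long as $|v_{l-1}|<r_0$,
\begin{equation}\label{taylor}
v_l=A_lv_{l-1}+w_l,\qquad |w_l|\le C2^{\eps l}|v_{l-1}|^{1+\gamma}.
\end{equation}
We need the Oseledets theorem for possibly singular matrices over an invertible base \cite{FLQ}, with the tempered bounds of \cite[Theorem 2]{DF}. It yields the following. Let $\chi_0=0$, $0\le i\le s$, $\chi_i<\alpha<\beta<\chi_{i+1}$ and $\eps>0$. Almost surely there are projections $P_l$, $l\ge0$, equal to $0$ if $i=0$, such that $A_lP_{l-1}=P_lA_l$ and $A_l$ maps the range of $P_{l-1}$ bijectively onto that of $P_l$. Moreover the operators
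$$
F_{l,j}=A_l\cdots A_{j+1}(\mathrm{Id}-P_j)\ \ (j\le l),\qquad
B_{l,j}=\big(A_j\cdots A_{l+1}|_{\operatorname{ran}P_l}\big)^{-1}P_j\ \ (j\ge l)
$$
satisfy
\begin{equation}\label{dich}
\|F_{l,j}\|\le C2^{\eps j-\beta(l-j)},\qquad\|B_{l,j}\|\le C2^{\eps j+\alpha(j-l)}.
\end{equation}
Applying $P_l$ and $\mathrm{Id}-P_l$ to \eqref{taylor} and iterating, we get for $l\le m$
\begin{equation}\label{voc}
v_l=F_{l,0}v_0+B_{l,m}v_m+\sum_{j=1}^lF_{l,j}w_j-\sum_{j=l+1}^mB_{l,j}w_j.
\end{equation}

For (i) take $i=0$, $\beta=\chi$ and $3\eps<\gamma\chi$. The numbers $u_l=2^{\chi l}|v_l|$ satisfy
$$
u_l\le Cu_0+C\sum_{j=1}^l2^{(2\eps-\gamma\chi)j}u_{j-1}^{1+\gamma}.
$$
If $u_0$ is small, induction gives $u_l\le2Cu_0<r_0$ for all $l$.

For (ii) fix $\chi\in(0,\chi_1)$ and $\alpha\in(\chi_i,\rho)$. Put $\delta=(\rho-\alpha)/2$ and take $\eps<\min(\delta,\gamma\chi/3)$. By (i), for small $|v_0|$,
$$
|w_j|\le C|v_0|^\gamma2^{(\eps-\gamma\chi)j}|v_{j-1}|.
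$$
Let $\phi_l=2^{-\beta l}+2^{-\delta m-\alpha l}$ and $K=\max_{l\le m}|v_l|/\phi_l$. The first two terms of \eqref{voc} are at most $C\phi_l$. Both norms in \eqref{dich} are at most $C2^{\eps j-\tau(l-j)}$ for $\tau=\alpha$ and for $\tau=\beta$. So either norm, multiplied by $\phi_{j-1}$, is at most $C2^{\eps j}\phi_l$. Therefore
$$
K\le C+C|v_0|^\gamma K\sum_{j\ge1}2^{(2\eps-\gamma\chi)j}.
$$
For small $|v_0|$ this gives $K\le2C$, which proves (ii).
\end{proof}

For $t\ge0$ put
$$
J_n(t)=J(Z_n\mid\cF_{\lfloor t\rfloor}).
$$
Thus $J_n(0)=-\log\nu^-(\cD_n(x_0))$. We shall find the rate at which $J_n(t)$ decreases as $t$ grows.

\begin{lem}\label{upper}
Let $0\le a<b$. Almost surely
$$
-o(n)\le J_n(an)-J_n(bn)\le(b-a)\kappa n+o(n).
$$
If $a\chi>1$, then $\kappa$ may be replaced by $h(\chi)$.
\end{lem}

\begin{proof}
The first inequality is Lemma \ref{small}(b). For the second let $\cB_k=\cF_k\vee x_k$. For the last assertion fix $M$ and let $\cB_k=\cF_k\vee\cG^\chi_{k-M}$. In both cases $\cB_k\vee e_k\subset\cB_{k+1}$. In both cases $Z_n$ is $\cB_k$-measurable for $k\ge\lfloor an\rfloor$ and $n$ large; in the second this is because $\chi(k-M)\ge n$. Put $g=\imath(e_0;\cB_0\mid\cF_0)\in L^1$. By (I1) and (I3),
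$$
g\circ T^k=J_n(k)-J_n(k+1)+\imath(e_k;\cB_k\mid\cF_k\vee Z_n).
$$
Sum over $\lfloor an\rfloor\le k<\lfloor bn\rfloor$. Lemma \ref{small}(c) and the ergodic theorem give $J_n(an)-J_n(bn)\le(b-a)n\,\EE g+o(n)$. In the first case $\EE g=\kappa$. In the second, $\EE g\to h(\chi)$ as $M\to\infty$.
\end{proof}

\begin{lem}\label{end}
If $b>1/\chi_1$, then a.s. $J(Z_n\mid\cE_{\lfloor bn\rfloor})=o(n)$ and $J_n(bn)=o(n)$.
\end{lem}

\begin{proof}
Choose $0<b'<b$ and $\chi<\chi_1$ with $b'\chi>1$. There are $N$, $y\in X$ and an event $\Gamma$ of positive probability on which Lemma \ref{geom}(i) holds with this $N$ and $|x_0-y|<2^{-N}$. For $b'n\le k\le bn$ let $Z_{n,k}$ equal $Z_n$ on $T^{-k}\Gamma$, and a dummy symbol elsewhere. On $T^{-k}\Gamma$ we have $|x_0-f_0^k(y)|\le2^{-n}$, and $f_0^k(y)$ is $\cE_k$-measurable. So given $\cE_k$, the variable $Z_{n,k}$ takes at most $3^q+1$ values. By Lemma \ref{small}(a), on $T^{-k}\Gamma$,
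$$
J(Z_n\mid\cE_k)\le J(Z_{n,k}\mid\cE_k)=o(n),
$$
uniformly in $k$. By the ergodic theorem, almost every point lies in $T^{-k}\Gamma$ for some such $k$ once $n$ is large. Lemma \ref{small}(b) gives both assertions.
\end{proof}

The next lemma is the key step. It recovers nearly all of the information $h(\chi)$ from a single cube, with the help of a hint whose cost is small compared with the length of a block.

\begin{lem}\label{decode}
Let $1\le i\le s$, $\chi_i<\rho<\chi_{i+1}$, $0<\chi<\chi_{i+1}$ and $\eps>0$. There are integers $L,m_0\ge1$, a random variable $R$ taking at most $2^{\eps L}$ values, and a countably valued random variable $Y$, such that:
\begin{itemize}
\item[(a)] $h(\chi)-\eps\le I(e_j;Y\mid\cF_j)\le\kappa$ for $0\le j<L$;
\item[(b)] $Y$ is measurable for $\cF_0\vee R\vee\cD_n(x_{-m})$ whenever $m\ge m_0$ and $n\ge\rho m+q$.
\end{itemize}
\end{lem}

\begin{proof}
The function $\Delta=\KL(\PP_{e_0}^{\cF_0\vee x_0}\|\PP_{e_0}^{\cF_0})\ge0$ has mean $\kappa<\infty$. Choose $\eta>0$ such that $\EE[\Delta\mathbf 1_A]\le\eps/2$ whenever $\PP(A)\le\eta$.

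Fix $\beta$ with $\max(\rho,\chi)<\beta<\chi_{i+1}$, and let $\delta$ be as in Lemma \ref{geom}(ii). Let $\Gamma$ be the event that
\begin{itemize}
\item the property in Lemma \ref{geom}(ii) holds with the integer $N$;
\item $\dist(x_{-l},\partial\cD_{\chi l})>2^{N+1-\beta l}$ for all $l>N'$;
\item $|x_{-l}|\le N''$ for $0\le l\le N'$.
\end{itemize}
By \eqref{grid} we can choose $N,N',N''$ successively so that $\PP(\Gamma)\ge1-\eta$. The first condition can be tested on a countable dense subset of $X$, so $\Gamma\in\cF_0\vee x_0$.

Let $V_K=(\cD_{\chi l}(x_{-l}))_{0\le l\le K}$. Define $R=(\cD_{N+q}(x_0),V_{N'})$ on $\Gamma$ and $R=*$ off $\Gamma$. This variable takes finitely many values; choose $L$ so that their number is at most $2^{\eps L}$. By (I2) and stationarity, for $j\ge0$,
$$
\lim_{K\to\infty}I(e_j;V_K\mid\cF_j)=I(e_0;\cG^\chi_{-j}\mid\cF_0)\ge h(\chi).
$$
Choose $K$ such that $I(e_j;V_K\mid\cF_j)\ge h(\chi)-\eps/2$ for $0\le j<L$. Define $Y=V_K$ on $\Gamma$ and $Y=*$ off $\Gamma$.

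To prove (a), let $\cH=\cF_j\vee Y$ and $\cH'=\cH\vee V_K$. Both lie in $\cF_j\vee x_j$, which gives the upper bound. They have the same trace on $\Gamma\in\cH$, so $\PP_{e_j}^{\cH'}=\PP_{e_j}^{\cH}$ on $\Gamma$. Convexity of relative entropy gives $\KL(\PP_{e_j}^{\cH'}\|\PP_{e_j}^{\cF_j})\le\EE[\Delta\circ T^j\mid\cH']$. Integrating separately over $\Gamma$ and its complement,
$$
I(e_j;V_K\mid\cF_j)\le I(e_j;\cH'\mid\cF_j)\le I(e_j;Y\mid\cF_j)+\EE[\mathbf 1_{\Gamma^c}\,\Delta\circ T^j].
$$
The last term is at most $\eps/2$, so (a) holds.

For (b) take $m_0\ge\max(K,\beta K/\delta)$. Consider two points $\omega,\omega'$, in the full measure set where the orbit equations hold, with the same values of $\lambda$, $(e_j)_{j<0}$, $R$ and $\cD_n(x_{-m})$. It suffices to show that $Y(\omega)=Y(\omega')$. This is clear if $R=*$. Otherwise both points lie in $\Gamma$, and we apply Lemma \ref{geom}(ii) at $\omega$ with $y=x_0(\omega')$. Then $v_l=x_{-l}(\omega')-x_{-l}(\omega)$, with $|v_0|<2^{-N}$ and $|v_m|<2^{-\rho m}$. Hence $|v_l|\le2^{N+1-\beta l}$ for $l\le K$. By the second condition in the definition of $\Gamma$, the cubes $\cD_{\chi l}(x_{-l})$ agree at $\omega$ and $\omega'$ for $N'<l\le K$. For $l\le N'$ they are recorded in $R$.
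\end{proof}

\begin{lem}\label{lower}
Let $1\le i\le s$, $0<a<b<1/\chi_i$ and $0<\chi<\chi_{i+1}$. Almost surely
$$
J_n(an)-J_n(bn)\ge(b-a)h(\chi)n-o(n).
$$
\end{lem}

\begin{proof}
Choose $\rho\in(\chi_i,\chi_{i+1})$ with $\rho b<1$, fix $\eps>0$, and apply Lemma \ref{decode}. The function $g=\sum_{j=0}^{L-1}\imath(e_j;Y\mid\cF_j)$ is integrable, and $\EE g\ge L(h(\chi)-\eps)$.

Let $u=\lfloor an\rfloor$ and $p=\lfloor(\lfloor bn\rfloor-u)/L\rfloor-1$. For $0\le r<L$ put $k_t=u+r+tL$, $0\le t\le p$. These times lie between $u$ and $\lfloor bn\rfloor$. Let
$$
S=\big(Z_n,\ R\circ T^{k_0},\dots,R\circ T^{k_{p-1}}\big),\qquad\cB_k=\cF_k\vee S,
$$
and let $\cA_k=\cF_k\vee(Y\circ T^{k_t})$ for $k_t\le k<k_{t+1}$. For large $n$, Lemma \ref{decode}(b) applies with $m=k_t$. Composing it with $T^{k_t}$ shows that $\cA_k\subset\cB_k$. By (I1) and (I3),
$$
J(S\mid\cF_k)-J(S\mid\cF_{k+1})=\imath(e_k;Y\circ T^{k_t}\mid\cF_k)+\imath(e_k;\cB_k\mid\cA_k).
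$$
Summing and using Lemma \ref{small}(c), we obtain
$$
\sum_{t<p}g\circ T^{k_t}\le J(S\mid\cF_{k_0})-J(S\mid\cF_{k_p})+o(n).
$$
Parts (a) and (b) of the same lemma give
\begin{align*}
J(S\mid\cF_{k_0})&=J_n(k_0)+J(S\mid\cF_{k_0}\vee Z_n)\le J_n(an)+\eps Lp+o(n),\\
J(S\mid\cF_{k_p})&\ge J_n(k_p)\ge J_n(bn)-o(n).
\end{align*}
Now average over $r$. The result is
$$
\frac1L\sum_{k=u}^{u+pL-1}g\circ T^k\le J_n(an)-J_n(bn)+\eps(b-a)n+o(n).
$$
By the ergodic theorem the left side is at least $(b-a)(h(\chi)-\eps)n-o(n)$. Let $\eps\to0$ along a sequence.
\end{proof}

We come to the main result.

\begin{thm}\label{main}
Assume \textup{(A1)--(A3)}. For $1\le i\le s$, the function $h$ has a constant value $h_i$ on $(\chi_i,\chi_{i+1})$. Put $h_0=0$ and
\begin{equation}\label{LYformula}
d=\sum_{i=1}^s\frac{h_i-h_{i-1}}{\chi_i}.
\end{equation}
\begin{itemize}
\item[(a)] Almost surely $\nu^-$ is exact dimensional, of dimension $d$.
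\item[(b)] If \textup{(M)} holds, then a.s. $\nu_\lambda$ is exact dimensional, of dimension $d$.
\end{itemize}
\end{thm}

\begin{proof}
Define $h_i=\sup\{h(\chi):\chi<\chi_{i+1}\}$. Let $1/\chi_{i+1}<a<b<1/\chi_i$ and $1/a<\chi<\chi_{i+1}$. Lemmas \ref{lower} and \ref{upper} give
$$
(b-a)h_in-o(n)\le J_n(an)-J_n(bn)\le(b-a)h(\chi)n+o(n).
$$
Hence $h(\chi)=h_i$. Letting $a$ approach $1/\chi_i$, we see that $h=h_i$ on the whole gap. Moreover
\begin{equation}\label{slope}
J_n(an)-J_n(bn)=(b-a)h_in+o(n).
\end{equation}

(a) Take $b$ slightly larger than $1/\chi_1$. Divide $[0,b]$ into intervals to which \eqref{slope} applies and short intervals around $0,1/\chi_s,\dots,1/\chi_1$. By Lemma \ref{upper}, the short intervals contribute to $J_n(0)-J_n(bn)$ at most $\kappa n$ times their total length, up to $o(n)$. By Lemma \ref{end}, $J_n(bn)=o(n)$. Shrinking the short intervals, we find that a.s.
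$$
\frac{J_n(0)}n\longrightarrow\sum_{i=1}^sh_i\Big(\frac1{\chi_i}-\frac1{\chi_{i+1}}\Big)=d.
$$
By \eqref{balls}, this proves (a).

(b) By \eqref{balls} it suffices to show that $J(Z_n\mid\lambda)/n\to d$ a.s. Lemma \ref{small}(b) gives $J(Z_n\mid\lambda)\ge J_n(0)-o(n)$, so only the upper bound remains.

Fix $k_0$ with $I_{k_0}<\infty$, taking $k_0=0$ if $E$ is uncountable. For $M\ge k_0$, (I1) gives
$$
I_M=I_{k_0}-I\big(e_0;(e_j)_{-M\le j<0}\,\big|\,\lambda,(e_j)_{-k_0\le j<0}\big).
$$
So $I_M\downarrow0$ by (I2). Fix $b>1/\chi_1$ and let $v=\lfloor bn\rfloor$. For $k\ge k_0$ the function $\zeta_k=\imath(e_k;\cF_k\mid\cE_k)$ has finite mean $I_k$. We claim that
\begin{equation}\label{barron}
\sum_{k=k_0}^{v-1}\zeta_k\le o(n).
\end{equation}
Indeed, fix $M\ge k_0$, and let $\cE_k^M=\sigma(\lambda,e_{k-M},\dots,e_{k-1})$ and $g=\imath(e_0;\cF_0\mid\cE_0^M)$. For $k\ge M$ we have $g\circ T^k=\zeta_k+\imath(e_k;\cE_k\mid\cE_k^M)$. Lemma \ref{small}(c) and the ergodic theorem bound the sum in \eqref{barron} by $vI_M+o(n)$. Letting $M\to\infty$ proves the claim.

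Next expand $\imath(e_k;\cF_k\vee Z_n\mid\cE_k)$, which has finite mean, in the two possible orders. By (I1) and (I3),
\begin{multline*}
\zeta_k+J_n(k)-J_n(k+1)\\
=J(Z_n\mid\cE_k)-J(Z_n\mid\cE_{k+1})+\imath(e_k;\cF_k\vee Z_n\mid\cE_k\vee Z_n).
\end{multline*}
Sum over $k_0\le k<v$. By \eqref{barron} and Lemmas \ref{small} and \ref{end},
$$
J(Z_n\mid\cE_{k_0})\le J_n(k_0)+o(n)\le J_n(0)+o(n)=dn+o(n).
$$
This finishes the proof if $k_0=0$. Otherwise $E$ is countable, and
$$
J(Z_n\mid\lambda)\le J(e_0,\dots,e_{k_0-1}\mid\lambda)+J(Z_n\mid\cE_{k_0}).
$$
The first term on the right is finite a.s. and does not depend on $n$.
\end{proof}

\begin{cor}
Consider a random IFS of uniform contractions of a compact set, and an ergodic measure $\mu$ on $\Lambda\times E^\N$, satisfying \textup{(A1)} and \textup{(A2)}. Suppose that either $E$ is countable and $H(e_0\mid\lambda)<\infty$, or \textup{(M)} and the hypothesis of Proposition \ref{lip} hold. Then for a.e. $\lambda$ the measure $\mu_\lambda\circ\pi_\lambda^{-1}$ is exact dimensional, and its Hausdorff and packing dimensions are given by \eqref{LYformula}.
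\end{cor}

Under the hypothesis of Proposition \ref{lip} we have $h_s=\kappa$. The partial dimensions $d_i=(h_i-h_{i-1})/\chi_i\ge0$ then satisfy
$$
d=\sum_id_i,\qquad\kappa=\sum_i\chi_id_i.
$$
In particular $d=\kappa/\chi_1$ in the conformal case. Some condition like (A3) is unavoidable, since every probability measure on $X$ is stationary for an i.i.d. sequence of constant maps.

\section{Classes of random IFS, and sharpness of the hypotheses.}

\noindent\textbf{4.1. Random walks with arbitrary driving measure.}

\begin{cor}\label{walk}
Let $M$ be a closed smooth manifold and $0<\gamma\le1$. Let $p$ be any Borel probability on $\mathrm{Diff}^1(M)$ which is carried by $C^{1+\gamma}$ maps and satisfies
$$
\int\log^+\big(\|f\|_{C^{1+\gamma}}+\|f^{-1}\|_{C^1}\big)\,dp(f)<\infty.
$$
Then every ergodic $p$-stationary probability $\nu$ with negative Lyapunov exponents is exact dimensional. Its dimension is given by \eqref{LYformula}, where $h_s=\int\KL(f_*\nu\|\nu)\,dp(f)$.
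\end{cor}

\begin{proof}
Embed $M$ as a subset $X$ of $\R^q$. Let $\mathrm{pr}$ be the nearest point projection on a small tubular neighbourhood $W$, and let $\varphi_f=f\circ\mathrm{pr}$, with $\Lambda$ a single point. This only adds the exponent $-\infty$, so (A1a) and (A2) hold. Proposition \ref{lip} gives (A3). The natural extension of the random walk, with time reversed, is a stationary orbit. In it $x_0$ has law $\nu$ and is independent of the maps $e_{-1},e_{-2},\dots$ that are applied to it afterwards. So $\nu^-=\nu$ and $\kappa=\int\KL(f_*\nu\|\nu)\,dp(f)$. Apply Theorem \ref{main}(a).
\end{proof}

For example, let $p$ be any probability on $\mathrm{SL}_n(\R)$ with $\int\log\|g\|\,dp<\infty$, and let $\lambda_1\ge\dots\ge\lambda_n$ be its exponents. Choose a nonempty set of indices $j$ with $\lambda_j>\lambda_{j+1}$. The law of the corresponding unstable Oseledets flag is an ergodic stationary measure on a partial flag manifold. Its exponents are negative differences of the $\lambda_j$, and the $C^2$ norms of $g^{\pm1}$ are bounded by a constant times a power of $\|g\|$. So these \textit{Furstenberg measures are exact dimensional without any discreteness assumption}.

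Theorem \ref{main} also applies with $X=\R^q$ to i.i.d. invertible affine maps $y\mapsto Ay+b$. If $\EE\log^+(\|A\|+\|A^{-1}\|+|b|)<\infty$ and the top exponent is negative, the stationary measure is exact dimensional, whatever the law of $(A,b)$.

\medskip

\noindent\textbf{4.2. A system of similarities with barely infinite entropy.}

\medskip

Non-exact measures with infinite entropy and infinite Lyapunov exponent appear in \cite{PP}. The next example has exponent $-1$ and satisfies (A1)--(A3). It shows that (M) cannot be omitted from Theorem \ref{main}(b). It also shows that the hypothesis of \cite{MU} cannot be replaced by finiteness of the Kolmogorov--Sinai entropy, or by any weaker moment condition on the first letter.

\begin{thm}\label{entex}
Let $E$ be the set of dyadic rationals in $[-\frac12,\frac12]$, and let $\varphi_e(y)=y/2+e$ on $[-1,1]$. Let $\Phi\ge0$ be nondecreasing on $[0,\infty)$, with $\Phi(t)=o(t)$ as $t\to\infty$. There is an ergodic measure $\mu$ on $E^\N$, of zero Kolmogorov--Sinai entropy, such that
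$$
\sum_{e:\,\mu[e]>0}\mu[e]\,\Phi(-\log\mu[e])<\infty,
$$
and whose projection has lower pointwise dimension $0$ and upper pointwise dimension $1$ almost everywhere.
\end{thm}

\begin{proof}
Choose powers of two $N_0=1,N_1,N_2,\dots$ with $N_i\ge4^iN_{i-1}$ and $\Phi(4N_i+4)\le2^{-i}N_i$ for $i\ge1$. Let $T(u)=u+1$ on the $2$-adic integers, with Haar measure, and put
$$
t_i(u)=2N_i-(u\bmod N_i)\in(N_i,2N_i].
$$
For odd $i$ let $w_i:\Z/2^{N_i}\Z\to\{0,1\}$ be a de Bruijn sequence, that is, one in which each binary word of length $N_i$ occurs exactly once. Let $b_n(u)=w_i(u+n)$ if $t_{i-1}(u)\le n<t_i(u)$ with $i$ odd, and $b_n(u)=0$ otherwise. Define
$$
x(u)=\sum_{n\ge1}b_n(u)2^{-n}\in[0,\tfrac12],\qquad e(u)=x(u)-\tfrac12x(u+1).
$$
For $u\ne-1$ let $j=j(u)$ be the largest index with $N_j\mid u+1$. Then $t_i(u+1)=t_i(u)-1$ for all $i>j$. Consequently $b_{n-1}(u+1)=b_n(u)$ for $n>2N_j+1$, and so $e(u)\in E\cap2^{-2N_j-1}\Z$. Let $\mu$ be the law of $(e(u+k))_{k\ge0}$. It is a factor of the odometer, hence ergodic and of zero entropy. Its projection is the law $\nu$ of $x$.

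The event $\{j=i\}$ has probability at most $1/N_i$, and on it $e$ takes at most $2^{2N_i+2}$ values. Let $i\ge1$. On this event, the letters with $-\log\mu[e]\le4N_i+4$ contribute at most $2^{-i}$ to the required sum. The other letters contribute $O(2^{2N_i}N_i2^{-4N_i})$. So the sum is finite.

For odd $i$, the digits $b_n$ with $2N_{i-1}\le n\le N_i$ form a uniformly distributed word. Each dyadic interval of length $2^{-N_i}$ therefore has mass at most $2^{2N_{i-1}-N_i}$. Hence the upper pointwise dimension is $1$ a.e.

For even $i\ge2$ the same digits vanish, so $\nu$ is carried by at most $2^{2N_{i-1}}$ intervals of length $2^{-N_i}$. Those of mass less than $2^{-3N_{i-1}}$ have total mass at most $2^{-N_{i-1}}$. By the Borel--Cantelli lemma the lower pointwise dimension is $0$ a.e.
\end{proof}

\noindent\textbf{4.3. The critical regularity for finite systems in the plane.}

\medskip

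A \textit{modulus} is a continuous concave nondecreasing function $\varpi:[0,\infty)\to[0,1]$ vanishing only at $0$. A map is $C^{1,\varpi}$ if its derivative has modulus of continuity $O(\varpi)$. If $\varpi(r)=O(r^\gamma)$ for some $\gamma>0$, Theorem \ref{main} applies to all ergodic measures of all finite contracting $C^{1,\varpi}$ systems. We prove the converse. The construction exchanges Oseledets directions by small perturbations, as in the Ma\~n\'e--Bochi argument \cite{Bo}; compare Pugh's example \cite{Pu}. The Cantor set is prescribed through its gaps, in the manner of Denjoy.

\begin{thm}\label{regex}
\textup{(a)} Let $\varpi$ be a modulus which is not $O(r^\gamma)$ for any $\gamma>0$. There are two contracting $C^{1,\varpi}$ diffeomorphisms of $\R^2$, satisfying the strong separation condition, and an ergodic measure on $\{0,1\}^\N$ whose projection has a pointwise dimension at almost no point.

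\textup{(b)} There is such a pair of $C^1$ diffeomorphisms for which the same failure occurs for every Bernoulli measure with weights $(p,1-p)$, $p\notin\{0,\frac12,1\}$.
\end{thm}

\begin{proof}
Use the $\ell^1$ norm, which is additive on the positive quadrant. Let $M_0=\operatorname{diag}(\frac14,\frac18)$ and $M_1=\operatorname{diag}(\frac18,\frac14)$, and fix a small $\delta>0$. Choose integers $0=N_0<N_1<\cdots$ and put
$$
\eps_i=\delta\varpi(8^{-N_i}),\qquad\ell_i=2+\lceil2\log(1/\eps_i)\rceil,\qquad m_i=\lfloor2^{-i}N_i\rfloor.
$$
The assumption on $\varpi$ says that $\liminf_N\frac1N\log(1/\varpi(8^{-N}))=0$. So we can arrange that the $\ell_i$ increase strictly and that $N_i\ge8^i(N_{i-1}+\ell_i)$. Then $m_i\ge4^i(N_{i-1}+\ell_i)$.

\textit{The gaps.} For $v=(v_1,v_2)$ in the closed positive quadrant and $i$ odd, let $R_i(v)$ be obtained by moving the amount $\min(v_2,\eps_i|v|)$ from the second coordinate to the first. For $i$ even, exchange the roles of the coordinates. Define a vector $v(w)$ for each finite binary word by
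$$
v(\emptyset)=(1,0),\qquad v(cw)=R_i(M_cv(w))\quad\text{if }N_{i-1}\le|w|<N_i.
$$
Since $R_i$ preserves the norm, $8^{-|w|}\le|v(w)|\le4^{-|w|}$. In particular $\sum_w|v(w)|\le2$. For $N_{i-1}\le|w|<N_i$ we have
\begin{equation}\label{err}
|v(cw)-M_cv(w)|\le\eps_i|v(w)|\le\delta\,\varpi(|v(w)|)\,|v(w)|.
\end{equation}
For odd $i$, any $\ell_i$ consecutive steps using $R_i$ and the letter $0$ make the vector horizontal. Indeed, after the first step $v_2/v_1\le1/\eps_i$. Each further step at least halves this ratio, and $R_i$ makes it zero once it is at most $\eps_i$. The vector then remains horizontal for as long as $R_i$ is used. For even $i$ the same holds with the letter $1$ and the vertical direction.

\textit{The maps.} Order $\{0,1\}^\N$ lexicographically and put
$$
\pi(\tau)=\sum_{w:\ w10^\infty\le\tau}v(w).
$$
For $\tau<\tau'$, the difference $\pi(\tau')-\pi(\tau)$ is the sum of $v(w)$ over the words \textit{between} them, meaning $\tau<w10^\infty\le\tau'$. These words all extend the longest common prefix of $\tau$ and $\tau'$, which is itself one of them. So $\pi$ is continuous and injective. Define $\psi_c$ on the image of $\pi$ by
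$$
\psi_c(\pi(\tau))=\pi(c\tau)-\pi(c0^\infty)-M_c\pi(\tau).
$$
The words between $c\tau$ and $c\tau'$ are exactly the words $cw$ with $w$ between $\tau$ and $\tau'$. By \eqref{err} and additivity of the norm,
$$
|\psi_c(z)-\psi_c(z')|\le\delta\,\varpi(|z-z'|)\,|z-z'|,\qquad\psi_c(0)=0.
$$
This is Whitney's condition for the jet $(\psi_c,0)$. By the Whitney--Glaeser extension theorem \cite{Gl}, $\psi_c$ extends to a $C^{1,\varpi}$ map of $\R^2$ with $\|D\psi_c\|\le C\delta$, where $C$ depends only on $\varpi$. For small $\delta$, the maps $\varphi_c=M_c+\pi(c0^\infty)+\psi_c$ are contracting diffeomorphisms. They satisfy $\varphi_c(\pi(\tau))=\pi(c\tau)$. Hence $\pi$ is their coding map, and strong separation holds.

\textit{The scales.} Let $\mu$ be ergodic, with entropy $h_\mu>0$ and $p=\mu[0]\ne\frac12$. Assume that
\begin{equation}\label{runs}
\mu\big(0^{\ell_i}1^{\ell_i}\text{ occurs in }\tau_1\dots\tau_{m_i}\big)\longrightarrow1.
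\end{equation}
For large $i$ put $n=\lfloor N_i/4\rfloor$, $m=m_i$ and $n'=n+2m$. Let $G_i$ be the event that $0^{\ell_i}1^{\ell_i}$ occurs both within the positions $(n,n+m]$ and within $(n',n'+m]$. Then $\mu(G_i)\to1$, so almost every $\tau$ belongs to infinitely many $G_i$ of each parity. Let $\alpha$ be the first diagonal entry of $M_{\tau_1}\cdots M_{\tau_n}$ if $i$ is odd, and the second if $i$ is even.

Let $\tau\in G_i$, and let $w$ extend $\tau|_{n'}$ with $|w|\le N_i$. The vector $v(w)$ is computed by reading $w$ from right to left. As $m\ge N_{i-1}$, the steps at positions $n+m,\dots,1$ all use $R_i$. So the vector lies on the corresponding axis once position $n+1$ has been read, and
\begin{equation}\label{size}
\alpha\,8^{-(|w|-n)}\le|v(w)|\le\alpha\,4^{-(|w|-n)}.
\end{equation}
The words longer than $N_i$ contribute in total at most $2^{-N_i}\le8^{-n}\le\alpha$. Summing \eqref{size}, we see that $\pi([\tau|_{n'}])$ has diameter at most $3\alpha$.

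Conversely, both letters occur in $\tau$ within $(n',n'+m]$. So if $\tau'\notin[\tau|_{n'}]$, some word $\tau|_k$ with $n'\le k<n'+m$ lies between $\tau$ and $\tau'$. By \eqref{size}, $|\pi(\tau)-\pi(\tau')|\ge8^{-3m}\alpha$. For $\nu=\mu\circ\pi^{-1}$ we obtain
$$
\nu\big(B(\pi(\tau),8^{-3m-1}\alpha)\big)\le\mu[\tau|_{n'}]\le\nu\big(B(\pi(\tau),4\alpha)\big).
$$
Now $m=o(n)$, and $-\frac1n\log\mu[\tau|_{n'}]\to h_\mu$ a.s. by the Shannon--McMillan--Breiman theorem. By the ergodic theorem, $-\frac1n\log\alpha$ tends to $3-p$ along odd $i$ and to $2+p$ along even $i$. A pointwise dimension at a typical $\pi(\tau)$ would thus equal both $h_\mu/(3-p)$ and $h_\mu/(2+p)$, which is impossible.

\textit{The measures.} For (a), concatenate independent blocks, using $0^{\ell_i}1^{\ell_i}$ with probability $2^{-i}/\ell_i$ for $i\ge1$, and the block $0$ with the remaining positive probability. The mean block length is less than $3$. Let $\mu$ be the stationary version of this process. It is ergodic, and $p>\frac12$. The blocks can be read off from the runs of $1$'s, so $h_\mu>0$ by Abramov's formula. Since $m_i\ge4^i\ell_i$, with probability tending to $1$ the first $m_i$ letters contain at least $3^i\ell_i$ complete blocks. The probability that none of the first $3^i\ell_i$ complete blocks is $0^{\ell_i}1^{\ell_i}$ tends to $0$. This gives \eqref{runs}.

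For (b), take $\varpi(r)=1/\log\log(1/r)$ for small $r$. Then $\ell_i=O(\log\log N_i)$, while $m_i\ge\sqrt{N_i}$. So \eqref{runs} holds for every Bernoulli measure with $0<p<1$.
\end{proof}

\end{document}
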